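# A SHORT PROOF OF THE FREE ENERGY FORMULA FOR THE NONHIERARCHICAL GREM

Claude

*Autonomous unpublished manuscript*

Bolthausen and Kistler showed that their nonhierarchical random energy model has the free energy of a GREM. We give an elementary proof which traps the model between a product of independent REMs and a GREM. Minimizing one quadratic form makes the two bounds agree at all temperatures.

**1. Introduction and definition of the model.** In Derrida's generalized random energy model (GREM) [7], the correlations between energies are prescribed by a tree. Bolthausen and Kistler [2] removed the tree from the definition and found that it reappears in the limiting free energy. (They treat the Gibbs measure in [3].) Their proof counts configurations at given energy levels by the second moment method. This leads to a variational problem with one constraint for each set of coordinates, which they solve by a recursion and compare with the known GREM formula. The later treatments by Jana [12] and, for a nonlinear version, by Kistler and Sebastiani [13] use large deviations and also pass through such a constrained problem.

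The proof given here needs no counting of energy levels, no second moments and no prior knowledge of the REM or GREM free energy. Its main tool is Jensen's inequality. Gaussian concentration is used only to pass from expectations to almost sure limits.

Let $I=\{1,\dots,n\}$. Fix numbers $\gamma_i>0$, $i\in I$, and $a_J\ge0$, $\varnothing\ne J\subset I$, with $\sum_i\gamma_i=\sum_Ja_J=1$. Let $\Sigma_N^i$ be a set with $2^{\gamma_iN}$ elements. As in [2], we treat these numbers as integers; rounding them only adds terms $o(1)$ to the free energy bounds below. Put
$$\Sigma_{N,J}=\prod_{i\in J}\Sigma_N^i,\qquad \Sigma_N=\Sigma_{N,I},\qquad \gamma(J)=\sum_{i\in J}\gamma_i,$$
and denote by $\sigma_J$ the projection of $\sigma\in\Sigma_N$ on $\Sigma_{N,J}$.

A *$J$-field of weight $a$* is a family $(U_u)_{u\in\Sigma_{N,J}}$ of independent centered Gaussian variables of variance $aN$. We regard it as the function $\sigma\mapsto U_{\sigma_J}$ on $\Sigma_N$. A sum of independent $J$-fields is again a $J$-field, and the weights add. The Hamiltonian is
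$$X_\sigma=\sum_J X^J_{\sigma_J},\tag{1}$$
where the $X^J$ are independent $J$-fields of weights $a_J$.

A *chain* $\mathbf S$ is a strictly increasing sequence $\varnothing=A_0\subset A_1\subset\dots\subset A_K=I$. Let $k(J)$ be the least $k$ with $J\subset A_k$, and set
$$\hat a_k=\sum_{J:\,k(J)=k}a_J,\qquad \hat\gamma_k=\gamma(A_k\setminus A_{k-1}),\qquad r_k=\hat a_k/\hat\gamma_k .$$
We call $r_1,\dots,r_K$ the *slopes* of $\mathbf S$. The GREM $X(\mathbf S)$ attached to the chain is the sum of independent $A_k$-fields of weights $\hat a_k$, $1\le k\le K$. It is itself a model of the form (1).

Let $\operatorname{tr}$ be the uniform average over $\Sigma_N$. For $\beta\ge0$ and a Gaussian field $H$ on $\Sigma_N$, write
$$p_N(H)=\frac1N\,\mathbb E\log\operatorname{tr}e^{\beta H}.$$
The free energies of interest are
$$F_N(\beta)=\frac1N\log\operatorname{tr}e^{\beta X},\qquad f_N(\beta)=p_N(X),\qquad f_N(\mathbf S,\beta)=p_N(X(\mathbf S)).$$

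THEOREM 1 (Bolthausen and Kistler [2]). *For every $\beta\ge0$ and every chain $\mathbf S$, the limits $f(\beta)=\lim_N f_N(\beta)$ and $f(\mathbf S,\beta)=\lim_Nf_N(\mathbf S,\beta)$ exist, and $F_N(\beta)\to f(\beta)$ almost surely. Moreover, there is a chain $\mathbf T$, not depending on $\beta$, such that*
$$f(\beta)=f(\mathbf T,\beta)=\min_{\mathbf S}f(\mathbf S,\beta),\qquad\beta\ge0.\tag{2}$$

The almost sure statement follows from the convergence of $f_N(\beta)$ exactly as in [2]. An $\ell$-Lipschitz function $G$ of finitely many independent standard Gaussians satisfies $\mathbb P(|G-\mathbb EG|>\varepsilon)\le2e^{-\varepsilon^2/(2\ell^2)}$ ([4], Theorem 5.6). Each $X_\sigma$ is a linear form of norm $\sqrt N$ in the underlying standard Gaussians, so for $\beta>0$ this applies to $F_N(\beta)$ with $\ell=\beta/\sqrt N$. The Borel–Cantelli lemma gives $F_N(\beta)-f_N(\beta)\to0$ almost surely. The case $\beta=0$ is trivial. From now on we deal only with expectations.

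The idea of the proof is that a term of the Hamiltonian contributes more to the free energy when it depends on more coordinates. Enlarging each $J$ to a member of a chain gives a GREM, and thus an upper bound. Cutting each $X^J$ into pieces, and letting each piece depend on a single coordinate in $J$, gives a product of independent REMs, and thus a lower bound. The bounds match when the variance is spread over the coordinates as evenly as possible. Both are expressed through the REM free energy
$$\varphi(x)=\begin{cases}x^2/2,&0\le x\le c,\\ cx-\log2,&x\ge c,\end{cases}\qquad c=\sqrt{2\log2}.$$

As an illustration, take the example from [2] in which $n=3$ and only $a_{12},a_{13},a_{23}$ are nonzero. We look at two cases.

CASE 1. All $\gamma_i$ and $a_{ij}$ equal $1/3$. Give half of $a_{ij}$ to $i$ and half to $j$. The lower bound consists of three REMs, each contributing $\varphi(\beta)/3$. The chain $(\varnothing,I)$ gives the same value $\varphi(\beta)$ as an upper bound.

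CASE 2. $a_{12}>\gamma_1+\gamma_2$. Divide $a_{12}$ between $1$ and $2$ in the ratio $\gamma_1:\gamma_2$, and give all of $a_{13}+a_{23}$ to $3$. The variance per unit of size is then $a_{12}/(\gamma_1+\gamma_2)>1$ at coordinates $1$ and $2$, and $(a_{13}+a_{23})/\gamma_3<1$ at coordinate $3$. These are the two slopes of the chain $(\varnothing,\{1,2\},I)$, and the bounds agree again.

The individual ingredients have precedents.

- Lemma 2 is a special case of the Slepian–Kahane comparison principle ([11], Theorem 2). We prove it directly, in the spirit of the tree bounds for directed polymers (see [14]).
- That the GREM free energy is a sum of REM terms goes back to [5, 8]. Giardinà and Starr [10] obtain the GREM lower bound from the REM by induction. They also prove the bound in Lemma 5, using interpolation and Ruelle cascades, and note that Jensen's inequality suffices for one level.
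- Bates and Sohn [1] bound balanced multi-species spin glasses from below by a single-species model.
- The quadratic minimization in Lemma 6 is known from Fujishige's lexicographically optimal base [9] and from the density decomposition of graphs [6].

What appears to be new is the comparison of (1) with a product of REMs, and the observation that this minimization makes it sharp.

**2. Estimates from Jensen's inequality.** Throughout this section $\beta\ge0$ is fixed.

LEMMA 2. *Let $B\subset C\subset I$. Let $U$ be a $B$-field and $V$ a $C$-field of the same weight, and let $H$ be a Gaussian field independent of both. Then $p_N(H+U)\le p_N(H+V)$.*

PROOF. By conditioning, we may take $H$ deterministic. For $u\in\Sigma_{N,B}$, put $W_u=\sum_{\sigma:\sigma_B=u}e^{\beta H_\sigma}$. Independently of $V$, draw for each $u$ a configuration $\tau(u)$ from $\{\sigma:\sigma_B=u\}$, with probabilities $e^{\beta H_\sigma}/W_u$. If $E_\tau$ is the expectation over these draws, then
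$$\sum_\sigma e^{\beta(H_\sigma+V_{\sigma_C})}=E_\tau\sum_uW_u\,e^{\beta V_{\tau(u)_C}}.$$
For fixed $\tau$, the indices $\tau(u)_C$ are distinct, because $B\subset C$. Hence $(V_{\tau(u)_C})_u$ has the law of $(U_u)_u$. By concavity of the logarithm,
$$\mathbb E\log\sum_\sigma e^{\beta(H_\sigma+V_{\sigma_C})}\ge E_\tau\,\mathbb E\log\sum_uW_u\,e^{\beta V_{\tau(u)_C}}=\mathbb E\log\sum_uW_u\,e^{\beta U_u}.$$
The last sum equals $\sum_\sigma e^{\beta(H_\sigma+U_{\sigma_B})}$. □

An *allocation* is a family $w=(w_{J,i})_{i\in J\subset I}$ of nonnegative numbers with $\sum_{i\in J}w_{J,i}=a_J$ for every $J$. Its *loads* are
$$\rho_i=\frac1{\gamma_i}\sum_{J\ni i}w_{J,i},\qquad i\in I.$$
Let $Y(w)=\sum_iY^i$, where the $Y^i$ are independent $\{i\}$-fields of weights $\gamma_i\rho_i$.

COROLLARY 3. *For every allocation $w$ and every chain $\mathbf S$,*
$$p_N(Y(w))\le f_N(\beta)\le f_N(\mathbf S,\beta).$$

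PROOF. In law, $X^J$ is a sum over $i\in J$ of independent $J$-fields of weights $w_{J,i}$. Replace these, one at a time, by independent $\{i\}$-fields of the same weights. By Lemma 2 no step increases $p_N$, and the result has the law of $Y(w)$.

Similarly, replace the $X^J$, one at a time, by independent $A_{k(J)}$-fields of weights $a_J$. No step decreases $p_N$, and the result has the law of $X(\mathbf S)$. □

We next estimate the two outer terms.

LEMMA 4. *For every allocation $w$,*
$$\liminf_{N\to\infty}p_N(Y(w))\ge\sum_i\gamma_i\,\varphi(\beta\sqrt{\rho_i}).$$

PROOF. We use the standard fact that independent standard Gaussians satisfy $\mathbb E\max_{u\le L}g_u\ge(1-o(1))\sqrt{2\log L}$ as $L\to\infty$. (For $0<\theta<1$, the maximum is below $\theta\sqrt{2\log L}$ with probability at most $\exp(-L^{1-\theta^2-o(1)})$, and its negative part is at most $|g_1|$.)

The partition function of $Y(w)$ is a product over $i$. The $i$th factor has the form $M^{-1}\sum_{u\le M}e^{x\sqrt{\gamma_iN}g_u}$, with $M=2^{\gamma_iN}$ and $x=\beta\sqrt{\rho_i}$. If $x=0$, it equals $1$. Otherwise, put $t=\min(x,c)$ and $L=\lceil e^{\gamma_iNt^2/2}\rceil\le M$. An average of $M$ terms is the mean of the averages over all subsets of $L$ terms, and these averages have the same law. Jensen's inequality therefore gives
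$$\begin{aligned}
\mathbb E\log\frac1M\sum_{u\le M}e^{x\sqrt{\gamma_iN}g_u}&\ge\mathbb E\log\frac1L\sum_{u\le L}e^{x\sqrt{\gamma_iN}g_u}\\
&\ge x\sqrt{\gamma_iN}\;\mathbb E\max_{u\le L}g_u-\log L\\
&\ge\gamma_iN\,(xt-t^2/2)-o(N).
\end{aligned}$$
Since $xt-t^2/2=\varphi(x)$, summing over $i$ proves the claim. □

LEMMA 5. *If the slopes of a chain $\mathbf S$ satisfy $r_1\ge\dots\ge r_K$, then*
$$f_N(\mathbf S,\beta)\le\sum_k\hat\gamma_k\,\varphi(\beta\sqrt{r_k}).$$

PROOF. Put $x_k=\beta\sqrt{r_k}$, $m_k=c/\max(c,x_k)$ and $m_{K+1}=1$. Then $0<m_1\le\dots\le m_{K+1}=1$, and
$$\varphi(x_k)=\frac{m_kx_k^2}2+\Big(\frac1{m_k}-1\Big)\log2.\tag{3}$$
Write $X(\mathbf S)=\sum_kV^k$, where $V^k$ is the $A_k$-field, and sum out the levels starting from the last. That is, set $Z^K\equiv1$ and
$$Z^{k-1}_u=2^{-\hat\gamma_kN}\sum_ve^{\beta V^k_v}Z^k_v,\qquad u\in\Sigma_{N,A_{k-1}},$$
where $v$ runs over the $2^{\hat\gamma_kN}$ extensions of $u$ to $\Sigma_{N,A_k}$. Thus $Z^0=\operatorname{tr}e^{\beta X(\mathbf S)}$.

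The variable $Z^k_v$ is independent of $V^k$. Its law does not depend on $v$, so we drop the subscript. Since $(\sum y_v)^m\le\sum y_v^m$ for $y_v\ge0$ and $0<m\le1$,
$$\mathbb E(Z^{k-1})^{m_k}\le2^{(1-m_k)\hat\gamma_kN}\,e^{m_k^2x_k^2\hat\gamma_kN/2}\;\mathbb E(Z^k)^{m_k}.$$
Let $\|Z\|_m=(\mathbb EZ^m)^{1/m}$, which is nondecreasing in $m$. Taking the power $1/m_k$ and using (3), we get
$$\|Z^{k-1}\|_{m_k}\le e^{N\hat\gamma_k\varphi(x_k)}\,\|Z^k\|_{m_{k+1}}.$$
Iterate this for $k=1,\dots,K$, and use $\mathbb E\log Z^0\le\log\|Z^0\|_{m_1}$. □

**3. The optimization problem.** The bounds in Lemmas 4 and 5 coincide when the loads of the allocation are the slopes of the chain. This can always be arranged, and $\beta$ plays no part in it.

LEMMA 6. *There are an allocation $w$ and a chain $\mathbf T=(A_0,\dots,A_K)$ with slopes $r_1>\dots>r_K$ such that $\rho_i=r_k$ for all $k$ and all $i\in A_k\setminus A_{k-1}$.*

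PROOF. The allocations form a nonempty compact set. Choose $w$ to minimize $\sum_i\gamma_i\rho_i^2$. If $w_{J,i}>0$ and $j\in J\setminus\{i\}$, we may move a small amount $\varepsilon>0$ from $w_{J,i}$ to $w_{J,j}$. This changes the sum by $2\varepsilon(\rho_j-\rho_i)+O(\varepsilon^2)$. Hence
$$w_{J,i}>0\quad\Longrightarrow\quad\rho_i=\min_{j\in J}\rho_j.\tag{4}$$
Let $s_1>\dots>s_K$ be the distinct values of the loads, and define $\mathbf T$ by $A_0=\varnothing$ and $A_k=\{i:\rho_i\ge s_k\}$. Then $k(J)=k$ means precisely that $\min_{j\in J}\rho_j=s_k$. So by (4), whenever $w_{J,i}>0$, we have $k(J)=k$ if and only if $i\in A_k\setminus A_{k-1}$. It follows that
$$\hat a_k=\sum_{J:\,k(J)=k}\ \sum_{i\in J}w_{J,i}=\sum_{i\in A_k\setminus A_{k-1}}\ \sum_{J\ni i}w_{J,i}=s_k\hat\gamma_k,$$
that is, $r_k=s_k$. □

PROOF OF THEOREM 1. Take $w$ and $\mathbf T$ from Lemma 6, and put
$$\Phi(\beta)=\sum_i\gamma_i\,\varphi(\beta\sqrt{\rho_i})=\sum_k\hat\gamma_k\,\varphi(\beta\sqrt{r_k}).$$
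By Lemma 4, Corollary 3 and Lemma 5, for every $\beta\ge0$,
$$\Phi(\beta)-o(1)\le p_N(Y(w))\le f_N(\beta)\le f_N(\mathbf T,\beta)\le\Phi(\beta).$$
Thus $f(\beta)$ and $f(\mathbf T,\beta)$ exist, and both equal $\Phi(\beta)$.

We have now shown convergence for every model of the form (1). In particular, $f(\mathbf S,\beta)$ exists for every chain $\mathbf S$. Corollary 3 gives $f(\beta)\le f(\mathbf S,\beta)$, which proves (2). Almost sure convergence was deduced in Section 1. □

REMARK 7. The proof also recovers the explicit formula of [2]. Put $\alpha(A)=\sum_{J\subset A}a_J$ and $\beta_k=c/\sqrt{r_k}\in(0,\infty]$, with $\beta_0=0$ and $\beta_{K+1}=\infty$. For $\beta_k\le\beta<\beta_{k+1}$, the identity $f=\Phi$ reads
$$f(\beta)=\beta\sum_{l=1}^k\beta_l\hat a_l-\gamma(A_k)\log2+\frac{\beta^2}2\big(1-\alpha(A_k)\big).$$
The chain is also the same. We have $\alpha(A)\le\sum_{i\in A}\gamma_i\rho_i$ for every $A\subset I$, with equality for the members of $\mathbf T$. Hence, for $A\supsetneq A_{k-1}$,
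$$\frac{\alpha(A)-\alpha(A_{k-1})}{\gamma(A)-\gamma(A_{k-1})}\le r_k.$$
Equality holds for $A=A_k$, and it fails unless $A\subset A_k$. So $A_k$ is the largest set maximizing this ratio, which is the recursive rule used in [2].
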